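\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\scal}{\mathrm{scal}}
\newcommand{\dvol}{\,\mathrm{dvol}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Total mean curvature without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fill-ins, scalar curvature, total mean curvature, positive energy theorem}

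\begin{abstract}
Frenck, Hanke and Hirsch bounded the total mean curvature of a fill-in in terms of its boundary metric and lower bounds for its scalar and mean curvature, under any one of three hypotheses. We give a single short proof for all three. It also covers non-spin fill-ins of dimension at most seven whose mean curvature changes sign. We modify both curvatures by a vector field, which makes gluing elementary, and pass to a spherical boundary by removing a ball from the double of the fill-in. The geometric input consists of the classical positive energy theorem and the Bartnik--Shi--Tam extension of the round sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a closed Riemannian $n$-manifold $(M,g_M)$, which need not be connected. A compact Riemannian manifold $(\Omega,g_\Omega)$ whose boundary is isometrically identified with $(M,g_M)$ is called a \emph{fill-in}. The mean curvature $H_{g_\Omega}$ of its boundary refers to the exterior normal, so that it equals $n$ for the unit ball in $\bbR^{n+1}$.

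\medskip

Gromov proposed that a lower bound on the scalar curvature of a fill-in controls its total mean curvature from above.

\begin{conjecture}[{\cite[p.~232]{Gro23}}]
For each $\sigma\in\bbR$, the integral $\int_M H_{g_\Omega}\dvol_{g_M}$ is bounded above on the class of fill-ins of $(M,g_M)$ with $\scal_{g_\Omega}\ge\sigma$.
\end{conjecture}

Examples of B\"ar \cite{Bar26b} and Z.~Wang \cite{Wan26} show that for $n\ge2$ one must also impose a bound $H_{g_\Omega}\ge\kappa$. The main theorem of Frenck--Hanke--Hirsch \cite{FHH26a} establishes this version of the conjecture in three cases: (A) $\kappa>0$ and $n\le6$; (B) $\kappa=0$, $n\le 6$ and $M$ is spin; (C) $\Omega$ is spin. We give a short proof of the following statement, which contains all three. Here $x_-=\max\{-x,0\}$.

\begin{maintheorem}
For every closed Riemannian $n$-manifold $(M,g_M)$ there is a constant $C(M,g_M)>0$ with the following property. Let $\sigma,\kappa\in\bbR$, and let $(\Omega,g_\Omega)$ be a fill-in of $(M,g_M)$ with $\scal_{g_\Omega}\ge\sigma$ and $H_{g_\Omega}\ge\kappa$. Suppose that
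\begin{enumerate}[label=\textbf{(\Roman*)}]
\item $n\le6$, or
\item $\Omega$ is spin.
\end{enumerate}
Then
\[
\int_M H_{g_\Omega}\dvol_{g_M}\le C(M,g_M)\bigl(1+\sqrt{\sigma_-}+\kappa_-\bigr).
\]
\end{maintheorem}

For positive mean curvature, such bounds go back to Shi--Tam \cite{ST02}. Arbitrary metrics on spheres were treated by Mantoulidis--Miao \cite{MM17} and Shi--Wang--Wei \cite{SWW22}, and certain fill-ins of tori by Y.~Wang \cite{Wan24}.

\medskip

The proofs in \cite{FHH26a} turn $M$ into a sphere by surgery and end with a hyperbolic positive mass theorem. Case (A) uses the Lawson--Michelsohn surgery theorem and the deformation theory of B\"ar--Hanke. Case (B) needs a quantitative surgery construction, and case (C) a positive mass theorem with creases. Two simplifications are known. B\"ar \cite{Bar26a} independently proved (C) through a boundary value problem for the Dirac operator; see Chow \cite{Cho26} for a sharp version. W.~Wang and Wei \cite{WW26} reduced the case $\kappa=0$, for spin and non-spin $M$, to (A). This route still needs the surgery proof of (A), and a separate argument for (C).

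\medskip

The proof below treats all cases at once. It involves no handle decompositions, no Dirac boundary value problems, and no positive mass theorem for hyperbolic ends or for singular metrics. Besides standard elliptic and parabolic theory, it relies only on Theorems~\ref{thm:PET} and~\ref{thm:ST}. We have not found the case of non-spin fill-ins with $\kappa<0$ in the literature; it is left open in \cite[Section~3]{FHH26a}. In contrast to \cite{Bar26a,Cho26}, we do not obtain any sharp constants.

\begin{convention}
The orientation cover of a fill-in of $M$ is a fill-in of the orientation cover of $M$, with twice the total mean curvature. We may therefore assume that $\Omega$ is oriented. We may also assume $n\ge2$, since otherwise we can multiply $M$ and $\Omega$ by a fixed flat $2$-torus. The unit round metric on $S^n$ is denoted by $g_\circ$ and its volume by $\omega_n$. We fix a smooth non-increasing function $\eta\colon\bbR\to[0,1]$ that equals $1$ near $(-\infty,0]$ and $0$ near $[1,\infty)$.
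\end{convention}

\subsection{Proof outline}
Since $H_{g_\Omega}$ is bounded below, it suffices to bound its integral near each point $p\in M$. We join two copies of $\Omega$ by the cylinder $M\times[0,1]$. From this cylinder we remove a fixed ball that touches the first copy of $\Omega$ along a neighbourhood of $p$. The result is a fill-in of a fixed Riemannian sphere, and it retains the mean curvature of $\Omega$ near $p$ (Section~\ref{sec:double}).

\medskip

We then attach a collar along which the sphere becomes round and its mean curvature becomes positive, with a controlled loss in the integral. If the integral were large, the scalar-flat extension of the round sphere would have negative mass. This is excluded by the positive energy theorem (Sections~\ref{sec:energy} and~\ref{sec:spheres}).

\begin{remark}
Hypotheses (I) and (II) are needed only to apply Theorem~\ref{thm:PET}. Granting the positive energy theorem in all dimensions, which is the subject of the preprints \cite{BW26,HKLZ26}, they can be dropped.
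\end{remark}

\subsection{Curvature modified by a vector field}
The constructions just described are carried out in the following larger class.

\begin{definition}
A \emph{pair} $(g,X)$ on a manifold consists of a smooth Riemannian metric $g$ and a locally Lipschitz vector field $X$ whose restriction to the boundary is smooth. With $\nu$ the exterior unit normal, we put
\[
\scal_{g,X}:=\scal_g+2\Div X-4|X|^2,\qquad H_{g,X}:=H_g-\langle X,\nu\rangle .
\]
Inequalities involving $\scal_{g,X}$ are understood almost everywhere.
\end{definition}

The point is that $H_{g,X}$ can be prescribed without changing the metric. This makes gluing a matter of linear interpolation (Section~\ref{sec:gluing}), and it allows the mean curvature in the collar to have either sign. One conformal change removes $X$ at the end.

\medskip

Several ingredients are borrowed. With $2|X|^2$ in place of $4|X|^2$, these quantities and the conformal removal of $X$ come from the Jang reduction of Schoen--Yau \cite{SY81} and its quasi-local versions \cite{LY06,WY09}; see also \cite{McC26}. Negative scalar curvature will be offset by a term $h^2-2|\nabla h|$, as for Gromov's $\mu$-bubbles \cite{Gro23}. Both modifications occur together in \cite[Lemma~2.1]{Cho26}. The plan of localising the integral and passing to a sphere is that of \cite{FHH26a}, and auxiliary umbilic initial data are used in \cite{FHH26a,FHH26b}. Our collar is a variant of the quasi-spherical collars of \cite{Bar93,ST02,SWW22}, with a reaction term as in \cite{WW26}. What this note adds is the use of $X$ as a free parameter in the gluing and in the collar, together with the one-step passage to a sphere.

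\section{Gluing along thin layers}\label{sec:gluing}

Let $\Sigma$ be a closed manifold and consider a metric $g=u^2dt^2+\gamma_t$ on $\Sigma\times[t_0,t_1]$, where $u>0$. With respect to $\nu=u^{-1}\partial_t$, the slices have second fundamental form $A=\frac1{2u}\partial_t\gamma_t$ and mean curvature $H=\tr_{\gamma_t}A$.

\begin{lemma}\label{lem:formula}
Let $\theta$ be a smooth function on $\Sigma\times[t_0,t_1]$ and let $X=(H-\theta)\nu$. Then $H_{g,X}=-\theta$ at $t=t_0$, $H_{g,X}=\theta$ at $t=t_1$, and
\begin{equation}\label{eq:formula}
\scal_{g,X}=\scal_{\gamma_t}-2u^{-1}\bigl(\Delta_{\gamma_t}u+\partial_t\theta\bigr)-|A|^2-\theta^2-3(H-\theta)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The boundary values follow from the definition. The Gauss equation and the variation formula for $H$ give the standard identity
\[
\scal_g=\scal_{\gamma_t}-2u^{-1}\bigl(\Delta_{\gamma_t}u+\partial_tH\bigr)-|A|^2-H^2 .
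\]
Add $2\Div X=2u^{-1}\partial_t(H-\theta)+2H(H-\theta)$ and subtract $4(H-\theta)^2$.
\end{proof}

No second $t$-derivative of $\gamma_t$ appears in \eqref{eq:formula}. For this reason, the following analogue of the corner smoothing results in \cite{Mia02,BH23} needs no delicate choice of cutoff.

\begin{lemma}\label{lem:glue}
For $i=0,1$, let $(g_i,X_i)$ be a pair on $\Omega_i$, and let a closed Riemannian manifold $(\Sigma,\gamma)$ be isometrically identified with a union of boundary components of $\Omega_i$. Suppose that
\[
H_{g_0,X_0}+H_{g_1,X_1}>0\quad\text{on }\Sigma .
\]
Then, for small $\delta>0$, the two pairs extend to a pair $(g,X)$ on $\Omega_0\cup(\Sigma\times[0,\delta])\cup\Omega_1$ with $\scal_{g,X}\ge0$ on the layer $\Sigma\times[0,\delta]$.
\end{lemma}

\begin{proof}
In normal coordinates, write $g_0=dt^2+\gamma^0_t$ for $t\le0$ and $g_1=dt^2+\gamma^1_{t-\delta}$ for $t\ge\delta$. These coordinates define the smooth structure on the union. Extend the families $\gamma^0_s$ and $\gamma^1_s$ smoothly across $s=0$, independently of $\delta$. On the layer put
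\[
g=dt^2+\gamma_t,\qquad \gamma_t=\eta(t/\delta)\,\gamma^0_t+\bigl(1-\eta(t/\delta)\bigr)\gamma^1_{t-\delta}.
\]
This gives a smooth metric on the union. For $t\in[0,\delta]$, both $\gamma^0_t$ and $\gamma^1_{t-\delta}$ equal $\gamma+O(\delta)$ in $C^2(\Sigma)$. Hence so does $\gamma_t$, and $\partial_t\gamma_t=O(1)$. Thus $\scal_{\gamma_t}$, $A$ and $H$ stay bounded as $\delta\to0$.

Let $Y_i$ be the tangential part of $X_i|_\Sigma$, and set $X=(H-\theta)\partial_t+Y$, where
\[
\theta=\bigl(1-\tfrac t\delta\bigr)H_{g_0,X_0}-\tfrac t\delta H_{g_1,X_1},\qquad
Y=\bigl(1-\tfrac t\delta\bigr)Y_0+\tfrac t\delta Y_1 .
\]
Then $X=X_0$ at $t=0$ and $X=X_1$ at $t=\delta$, so the combined vector field is locally Lipschitz. The summand $Y$ adds $2\Div_{\gamma_t}Y-4|Y|^2=O(1)$ to \eqref{eq:formula}. Therefore
\[
\scal_{g,X}=-2\partial_t\theta+O(1)=\tfrac2\delta\bigl(H_{g_0,X_0}+H_{g_1,X_1}\bigr)+O(1),
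\]
which is positive for small $\delta$.
\end{proof}

The width $\delta$ will depend on the fill-in, but it enters none of our estimates.

\section{Reduction to spheres by doubling}\label{sec:double}

\begin{proposition}\label{prop:double}
For each $p\in M$ there are an open neighbourhood $U\subset M$, a metric $\gamma$ on $S^n$ and a constant $c\ge1$ with the following property. Let $a\ge1$, and let $(\Omega,g_\Omega)$ be a fill-in of $(M,g_M)$ with $\scal_{g_\Omega}\ge-a^2$ and $H_{g_\Omega}\ge-a$. Then the complement $\Omega'$ of an open ball in the double of $\Omega$ carries a pair $(g,X)$ with boundary $(S^n,\gamma)$ such that $\scal_{g,X}\ge-(ca)^2$, $H_{g,X}>-ca$, and
\[
\int_U(H_{g_\Omega}+a)\dvol_{g_M}\le\int_{S^n}(H_{g,X}+ca)\dvol_\gamma .
\]
\end{proposition}

\begin{proof}
Give $Z=M\times[0,1]$ the metric $g_M+dt^2$. Choose an open neighbourhood $V$ of $p$, a number $\varepsilon>0$ and a smoothly embedded closed $(n+1)$-ball $D$ with
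\[
V\times[0,\varepsilon)\subset D\subset M\times[0,1).
\]
In a chart around $p$, a small solid cylinder with rounded edges will do. Choose a smooth function $\zeta\colon Z\to[0,1]$ that is supported in $V\times[0,\varepsilon)$ and equals $1$ on $U\times\{0\}$, for some open neighbourhood $U$ of $p$. Let $\gamma$ be the metric induced on $\partial D\cong S^n$. Let $\nu$ be the unit normal of $\partial D$ pointing into $D$, and $H_{\partial D}$ the corresponding mean curvature. Fix $c$ with
\[
c^2\ge24+\max|\scal_{g_M}|,\qquad c>2+\max|H_{\partial D}| .
\]
None of these choices involves $\Omega$ or $a$.

\medskip

Regard $H_{g_\Omega}$ as a function on $Z$ that is independent of $t$, and define on $Z$
\[
X=\bigl(2a(1-2t)-\zeta\,(H_{g_\Omega}+a)\bigr)\,\partial_t .
\]
The modified mean curvature of $\partial Z$ equals $2a-\zeta(H_{g_\Omega}+a)$ at $t=0$ and $2a$ at $t=1$. At both ends, its sum with $H_{g_\Omega}$ is at least $a$. By Lemma~\ref{lem:glue}, we can attach a copy of $(\Omega,g_\Omega,0)$ to each end. This gives a pair $(g,X)$ on the double of $\Omega$. Let $\Omega'$ be the complement of the interior of $D$ in this closed manifold.

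\medskip

We have $\scal_{g,X}\ge-a^2$ on the two copies of $\Omega$ and on the two layers. On $Z\setminus D$ the function $\zeta$ vanishes, so
\[
\scal_{g,X}=\scal_{g_M}-8a-16a^2(1-2t)^2\ge-(ca)^2 .
\]
The metric $g$ is smooth and is the product metric on $D$. Hence $\partial\Omega'=\partial D$ has induced metric $\gamma$, exterior normal $\nu$ and mean curvature $H_{\partial D}$. It meets the support of $\zeta$ only in $V\times\{0\}$, where $\nu=\partial_t$. Therefore, on $\partial\Omega'$,
\begin{align*}
H_{g,X}+ca&=H_{\partial D}-2a(1-2t)\langle\partial_t,\nu\rangle+ca+\zeta\,(H_{g_\Omega}+a)\\
&>\zeta\,(H_{g_\Omega}+a)\ge0 .
\end{align*}
Integration over $\partial\Omega'\supset U\times\{0\}$ completes the proof.
\end{proof}

\section{Vector fields and initial data sets}\label{sec:energy}

We write $f=O_j(r^{-\tau})$ if $\partial^if=O(r^{-\tau-i})$ for $0\le i\le j$. Let $(N,g)$ be a connected oriented Riemannian $(n+1)$-manifold. We call it \emph{asymptotically flat} if it is the union of a compact set and an end $\{x\in\bbR^{n+1}: r=|x|\ge r_0\}$ on which $g_{ij}-\delta_{ij}=O_2(r^{1-n})$ and $\scal_g=O_1(r^{-2n})$. Its ADM mass is
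\[
m(g)=\frac1{2n\omega_n}\lim_{\rho\to\infty}\int_{\{r=\rho\}}\sum_{i,j}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{r} .
\]

We quote two classical results. The first is a special case of the positive energy theorem. It is due to Schoen--Yau \cite{SY81} and Eichmair \cite{Eic13} for $n\le6$, and to Witten \cite{Wit81} for spin manifolds; see also \cite{PT82} and \cite[Chapter~8]{Lee19}.

\begin{theorem}\label{thm:PET}
Let $(N^{n+1},g)$ be asymptotically flat without boundary, and suppose that $n\le6$ or that $N$ is spin. Let $k$ be a smooth, compactly supported symmetric $2$-tensor, and put
\[
\mu=\tfrac12\bigl(\scal_g+(\tr k)^2-|k|^2\bigr),\qquad J=\Div k-d\tr k .
\]
If $\mu\ge|J|$, then $m(g)\ge0$.
\end{theorem}

The second is the extension of Bartnik \cite{Bar93} and Shi--Tam, which we need only for the unit sphere.

\begin{theorem}[{\cite[Theorem~2.1 and Lemma~4.2]{ST02}}]\label{thm:ST}
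For every smooth function $H>0$ on $S^n$, there is a scalar-flat, asymptotically flat metric $g_E=u^2dr^2+r^2g_\circ$ on $E=S^n\times[1,\infty)$ for which $\partial E$ has mean curvature $H$ with respect to the normal pointing into $E$. It satisfies
\[
n\omega_n\,m(g_E)\le\int_{S^n}(n-H)\dvol_{g_\circ}.
\]
\end{theorem}

A conformal change in the manner of \cite{SY81} extends Theorem~\ref{thm:PET} to pairs.

\begin{lemma}\label{lem:energy}
Let $(N,g)$ be as in Theorem~\ref{thm:PET}. Let $X$ be a Lipschitz vector field, and let $h$ be a function such that $h$ and $|\nabla h|$ are smooth. Suppose that $\scal_g$, $X$ and $h$ have compact support and that
\begin{equation}\label{eq:energy}
\scal_{g,X}+h^2-2|\nabla h|\ge0 .
\end{equation}
Then $m(g)\ge0$.
\end{lemma}

\begin{proof}
Put $P=\scal_g+h^2-2|\nabla h|$, so that $P\ge4|X|^2-2\Div X$. For $\psi\in H^1_{\mathrm{loc}}$ with $\nabla\psi\in L^2$, integration by parts gives
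\[
Q(\psi):=\int_N\bigl(2|\nabla\psi|^2+P\psi^2\bigr)\ge\int_N\bigl(|\nabla\psi|^2+|\nabla\psi+2\psi X|^2\bigr)\ge\int_N|\nabla\psi|^2 .
\]
Let $\mathcal H$ be the completion of $C_c^\infty(N)$ in the norm $\|\nabla\psi\|_{L^2}$. By the Sobolev inequality, $Q$ is bounded on $\mathcal H$, and we have just seen that it is coercive. Hence $Q$ has a minimiser $\varphi$ on $1+\mathcal H$. As $|\varphi|$ is also a minimiser, we may take $\varphi\ge0$. Then $\varphi$ is a smooth solution of $2\Delta\varphi=P\varphi$, and it is positive by the strong maximum principle. It is harmonic near infinity, so it has the usual decay $\varphi-1=O_2(r^{1-n})$.

\medskip

Write $\varphi=e^{nf}$ and $\tilde g=e^{2f}g$. Since $2n\Delta f=P-2n^2|\nabla f|^2$, we have
\[
e^{2f}\scal_{\tilde g}=\scal_g-2n\Delta f-n(n-1)|\nabla f|^2=2|\nabla h|-h^2+n(n+1)|\nabla f|^2 .
\]
In particular, $\tilde g$ is asymptotically flat. For the initial data $(\tilde g,k)$ with $k=\frac1ne^{-f}h\,\tilde g$, one has $2\mu=\scal_{\tilde g}+\frac{n+1}ne^{-2f}h^2$ and $J=-d(e^{-f}h)$. Therefore
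\[
2e^{2f}\bigl(\mu-|J|_{\tilde g}\bigr)\ge\tfrac1nh^2-2|h||\nabla f|+n(n+1)|\nabla f|^2\ge\tfrac1n\bigl(|h|-n|\nabla f|\bigr)^2\ge0 .
\]
Theorem~\ref{thm:PET}, the definition of the mass and integration by parts now give
\[
0\le m(\tilde g)=m(g)-\frac1{n\omega_n}\lim_{\rho\to\infty}\int_{\{r=\rho\}}\partial_r\varphi=m(g)-\frac{Q(\varphi)}{2n\omega_n}\le m(g).\qedhere
\]
\end{proof}

\section{Fill-ins of spheres with mean curvature of either sign}\label{sec:spheres}

\begin{proposition}\label{prop:sphere}
For each metric $\gamma$ on $S^n$ there is a constant $C(\gamma)>0$ with the following property. Let $(g_0,X_0)$ be a pair on a compact oriented manifold $\Omega_0$ with boundary $(S^n,\gamma)$, and suppose that $n\le6$ or that $\Omega_0$ is spin. If $\scal_{g_0,X_0}\ge-a^2$ and $H_{g_0,X_0}>-a$ for some $a\ge1$, then
\[
\int_{S^n}(H_{g_0,X_0}+a)\dvol_\gamma\le C(\gamma)\,a .
\]
\end{proposition}

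\begin{proof}
After discarding closed components, we may assume that $\Omega_0$ is connected.

\medskip

\emph{Step 1: The collar.} For $t\in[0,2]$ put
\[
\gamma_t=\eta(t)\gamma+(1-\eta(t))g_\circ,\qquad\beta(t)=a\,\eta(t-1),\qquad h=K\beta,
\]
where $K=(9+\max|\scal_{\gamma_t}|)^{1/2}$ and the maximum is taken over $S^n\times[0,2]$. For $t\le1$ we have $\beta=a\ge1$, and for $t\ge1$ we have $\scal_{\gamma_t}=n(n-1)\ge2$. In both cases,
\begin{equation}\label{eq:slack}
\scal_{\gamma_t}+h^2-7\beta^2\ge2 .
\end{equation}

Given a smooth function $w>0$ on $S^n\times[0,2]$, consider the pair $(g,X)$ of Lemma~\ref{lem:formula} with
\[
u=w^{-1},\qquad\theta=w-\beta .
\]
Then $A=w\bar A$ and $H=w\bar H$, where $\bar A=\frac12\partial_t\gamma_t$ and $\bar H=\tr_{\gamma_t}\bar A$ depend only on $\gamma$. Fix a constant $L=L(\gamma)$ that bounds each of
\[
|\bar A|^2+1+6(\bar H-1)^2,\qquad(K+1)|\eta'|,\qquad|\bar H| .
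\]
From $\theta^2\le w^2+\beta^2$ and $(H-\theta)^2\le2(\bar H-1)^2w^2+2\beta^2$ we get
\[
|A|^2+\theta^2+3(H-\theta)^2\le Lw^2+7\beta^2 .
\]
Moreover, $\partial_t\theta=\partial_tw+|\beta'|$, $|\nabla h|=Kw|\beta'|$ and $(K+1)|\beta'|\le La$. Thus \eqref{eq:formula} and \eqref{eq:slack} yield
\[
\scal_{g,X}+h^2-2|\nabla h|\ge2-2w\bigl(\Delta_{\gamma_t}(w^{-1})+\partial_tw+L(w+a)\bigr).
\]
Hence \eqref{eq:energy} holds on the collar if we let $w$ solve
\begin{equation}\label{eq:flow}
\begin{aligned}
\partial_tw&=\Div_{\gamma_t}(w^{-2}\nabla w)+w^{-1}-L(w+a),\\
w(\cdot,0)&=\tfrac12(H_{g_0,X_0}+a)>0 .
\end{aligned}
\end{equation}
The term $w^{-1}-L(w+a)$ is positive for small $w$ and negative for large $w$. By the maximum principle, the solution stays between two positive constants as long as it exists. The equation is therefore uniformly parabolic, and standard quasilinear theory \cite[Chapter~V]{LSU68} gives a smooth positive solution on all of $S^n\times[0,2]$. The two constants are needed only for this existence statement.

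\medskip

\emph{Step 2: The integral along the collar.} Let $I(t)=\int_{S^n}(w+a)\dvol_{\gamma_t}$. By \eqref{eq:flow},
\[
I'(t)=\int_{S^n}\bigl(w^{-1}+(\bar H-L)(w+a)\bigr)\dvol_{\gamma_t}\ge-2L\,I(t).
\]
Consequently,
\begin{equation}\label{eq:gronwall}
\int_{S^n}(H_{g_0,X_0}+a)\dvol_\gamma\le2I(0)\le2e^{4L}I(2).
\end{equation}

\emph{Step 3: The asymptotically flat end.} Let $(E,g_E)$ be given by Theorem~\ref{thm:ST} for the function $\frac12w(\cdot,2)$, and equip it with the zero vector field. We attach $\Omega_0$ to the collar at $t=0$, and $E$ at $t=2$. The sums of the modified mean curvatures at these two places are
\[
H_{g_0,X_0}+a-w(\cdot,0)=w(\cdot,0)>0\qquad\text{and}\qquad w(\cdot,2)-\tfrac12w(\cdot,2)>0 .
\]
So Lemma~\ref{lem:glue} applies twice and produces a pair on an asymptotically flat manifold $N$ without boundary. As $N$ is diffeomorphic to the interior of $\Omega_0$, it is spin if $\Omega_0$ is.

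Extend $h$ by the constant $Ka$ over $\Omega_0$ and the first layer, and by $0$ over the second layer and $E$. Since $\beta$ is monotone and constant near both ends of the collar, $h$ and $|\nabla h|$ are smooth. Inequality \eqref{eq:energy} holds on $\Omega_0$ because $K\ge1$, and on the collar by Step~1. It holds on the layers and on $E$ because there $h$ is constant and the modified scalar curvature is non-negative. Lemma~\ref{lem:energy} gives $m(g_E)\ge0$. By Theorem~\ref{thm:ST}, this implies $\int_{S^n}w(\cdot,2)\dvol_{g_\circ}\le2n\omega_n$, and so $I(2)\le(2n+1)\omega_na$. In view of \eqref{eq:gronwall}, we may take $C(\gamma)=2e^{4L}(2n+1)\omega_n$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Cover $M$ by finitely many sets $U_1,\dots,U_\ell$ as in Proposition~\ref{prop:double}, with associated metrics $\gamma_j$ and constants $c_j$. These depend only on $(M,g_M)$. Put $a=1+\sqrt{\sigma_-}+\kappa_-$, so that $\scal_{g_\Omega}\ge-a^2$ and $H_{g_\Omega}+a\ge0$.

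The double of $\Omega$ bounds $\Omega\times[0,1]$. Hence it is oriented, and it is spin if $\Omega$ is. We may therefore apply Proposition~\ref{prop:sphere}, with $c_ja$ in place of $a$, to the pair that Proposition~\ref{prop:double} provides for $U_j$. This gives
\[
\int_MH_{g_\Omega}\dvol_{g_M}\le\sum_{j=1}^\ell\int_{U_j}(H_{g_\Omega}+a)\dvol_{g_M}\le\Bigl(\sum_{j=1}^\ell c_j\,C(\gamma_j)\Bigr)a .\qedhere
\]
\end{proof}

\end{document}
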